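\documentclass[11pt]{article}

\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\Her}{Her}

\title{Dilation Constants and Joint Measurability\\ for a Simplex Times a Cube}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how much white noise makes one measurement with \(k\) outcomes
jointly measurable with \(g\) binary measurements, uniformly in the
dimension. This gives the dilation constant of the product of a simplex and
a cube. For \(g=1\), the optimal common visibility is
\(\frac12\bigl(1+\frac1{1+\sqrt k}\bigr)\) in every dimension at least two,
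which settles the problem for a simplex times a segment studied by Bluhm,
Evert, Klep, Magron and Nechita. The proof rests on a sharp trace norm
inequality. We also classify the maximally incompatible pairs. The
irreducible ones have size two for \(k\leqslant3\), size two or four for
\(k=4\), and unbounded size for \(k\geqslant5\). For two measurements with
arbitrary numbers of outcomes, we find the exact leading term of the noise
trade-off when one of them is almost noiseless.
\end{abstract}

\section{Introduction}

A polytope \(K\) is the first level of a largest matrix convex set
\(\mathcal W^{\max}(K)\), defined by the facet inequalities, and of a
smallest one \(\mathcal W^{\min}(K)\), generated by the vertices. The factor
by which the second must be enlarged to contain the first is the dilation
constant of \(K\). It measures the error of the semidefinite relaxation for
inclusion of \(K\) in a spectrahedron, and also the cost of dilating a tuple
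of Hermitian matrices to a commuting tuple; see
\cite{bentalnemirovski,ddss,hkms,pss}. For a product of simplices there is a
third interpretation. The points of \(\mathcal W^{\max}(K)\) are tuples of
quantum measurements, those of \(\mathcal W^{\min}(K)\) are the jointly
measurable tuples, and contracting towards the centroid means adding white
noise \cite{bluhmnechita,jewel}. The problem is then to find the amounts of
noise that make all measurements with given numbers of outcomes compatible.

For binary measurements the answer is known. Visibilities
\(t_1,\ldots,t_g\) suffice in all dimensions exactly when
\(\sum_it_i^2\leqslant1\), by work of Passer, Shalit and Solel \cite{pss} and
of Bluhm and Nechita \cite{bluhmnechita}. With more outcomes, bounds come from
cloning and symmetrization \cite{jewel} and from explicit joint
measurements. In particular, Designolle, Farkas and Kaniewski \cite{dfk}
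showed that the common visibility \(\frac12(1+\frac1{1+\sqrt{pq}})\) suffices
for any two measurements with \(p\) and \(q\) outcomes. For recent work on
maximal incompatibility of several measurements, see \cite{designollefarkas}.

Bluhm, Evert, Klep, Magron and Nechita \cite{bekmn} approached products of
simplices through extreme points and noncommutative polynomial optimization.
For one binary measurement and one with \(k\) outcomes, their work leads to
the conjecture that the optimal common visibility is
\begin{equation}\label{eq:value}
    \frac12\Bigl(1+\frac1{1+\sqrt k}\Bigr)
\end{equation}
in every dimension at least two. The general bound above has \(\sqrt{2k}\) in
place of \(\sqrt k\). A reduction to extreme points does not bound the
dimension here: for \(k\geqslant3\), the maximal matrix convex set has
irreducible Arveson boundary points of arbitrarily large size
\cite[Theorem~4.5]{netzer}.

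Our first result proves \eqref{eq:value} and allows the two visibilities to
differ. Visibility \(s\) for the measurement with \(k\) outcomes and \(t\)
for the binary one always suffice if and only if
\[
    k\,(s+t-1)_+^2\leqslant4(1-s)(1-t).
\]
The proof treats one outcome at a time. After dualizing, each outcome
involves only two projections, and the required estimate can be made on the
\(2\times2\) blocks of their canonical form. The estimate is affine in the
outcome, so it can be summed, although different outcomes lead to unrelated
block decompositions.

We then analyze equality. A pair is maximally incompatible exactly when it
has a direct summand on which both measurements are projective and the binary
observable has vanishing diagonal blocks. These summands correspond to \(k\)
projections with sum \(2I\). Thus qubits are always among the worst cases,
but from five outcomes on there are equally incompatible irreducible pairs of
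unbounded size.

Finally, we turn to larger products. For \(g\) binary measurements the same
condition holds, with \(t\) replaced by the Euclidean norm of their
visibilities. This contains the theorem for binary measurements as the case
\(k=2\), and gives the dilation constant of every product of a simplex and a
cube. For two measurements with \(p,q\geqslant3\) outcomes we do not
determine the whole region. We prove that its boundary is
\(t=1-\frac{pq}8s^2+O(s^3)\) as \(s\to0\), and propose a formula for the rest.

\section{Preliminaries}

Let \(\Her_n\) denote the complex Hermitian \(n\times n\) matrices, and let
\(\|B\|_1=\tr|B|\). Projections are orthogonal, and a \emph{symmetry} is a
Hermitian unitary. We write \(x_+=\max\{x,0\}\).

A \emph{measurement} with \(k\geqslant2\) outcomes at level \(n\) is a tuple
\(E=(E_1,\ldots,E_k)\) of positive semidefinite matrices in \(\Her_n\) with
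sum \(I\). Some \(E_a\) may be zero. The measurement is \emph{projective} if
all \(E_a\) are projections. For a \emph{visibility} \(s\in[0,1]\), its noisy
version \(E[s]\) is given by
\[
    E[s]_a=sE_a+\frac{1-s}k\,I.
\]
We identify a binary measurement \((F_1,F_2)\) with the Hermitian contraction
\(A=F_1-F_2\). Its noisy version with visibility \(t\) is then \(tA\).

Measurements \(E^{(1)},\ldots,E^{(m)}\) at the same level are
\emph{compatible}, or jointly measurable, if there are matrices
\(G_{a_1\ldots a_m}\geqslant0\) with
\[
    E^{(i)}_a=\sum_{(a_1,\ldots,a_m)\,:\,a_i=a}G_{a_1\ldots a_m}
    \qquad\text{for all }i\text{ and }a.
\]
The \emph{compatibility region} \(\Gamma_n(k_1,\ldots,k_m)\) consists of all
\((s_1,\ldots,s_m)\in[0,1]^m\) such that \(E^{(1)}[s_1],\ldots,E^{(m)}[s_m]\)
are compatible for every choice of measurements \(E^{(i)}\) with \(k_i\)
outcomes at level \(n\). Compatibility is preserved by compressions. Taking
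direct sums with scalar measurements therefore shows that
\(\Gamma_{n+1}\subseteq\Gamma_n\). We put \(\Gamma=\bigcap_n\Gamma_n\).

Now let \(K=\Delta_{k_1-1}\times\cdots\times\Delta_{k_m-1}\), where
\(\Delta_{k-1}\subseteq\mathbb R^k\) is the probability simplex. Level \(n\)
of \(\mathcal W^{\max}(K)\) is the set of all tuples of measurements at that
level. Level \(n\) of \(\mathcal W^{\min}(K)\) is the set of all sums
\(\sum_vG_v\otimes v\) over the vertices \(v\) of \(K\), with
\(G_v\geqslant0\) and \(\sum_vG_v=I\). With the centroid of \(K\) as origin,
the \emph{dilation constant} is
\[
    \theta(K)=\inf\bigl\{c\geqslant1\mid
    \mathcal W^{\max}(K)\subseteq c\,\mathcal W^{\min}(K)\bigr\}.
\]
Its reciprocal is often called the inclusion constant.

The following dictionary is known; see \cite{bluhmnechita,jewel}. We give the
short proof in order to fix the form of the dual inequalities.

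\begin{proposition}\label{prop:duality}
For measurements \(M,N^{(1)},\ldots,N^{(g)}\) at level \(n\), the following
are equivalent:
\begin{enumerate}
    \item the tuple lies in \(\mathcal W^{\min}(K)\), for the corresponding
    product of simplices \(K\);
    \item the measurements are compatible;
    \item whenever \(X_a,Y^{(i)}_b\in\Her_n\) satisfy
    \(X_a\geqslant\sum_iY^{(i)}_{b_i}\) for all \(a,b_1,\ldots,b_g\), we have
    \[
        \sum_a\tr(X_aM_a)\geqslant\sum_{i,b}\tr\bigl(Y^{(i)}_bN^{(i)}_b\bigr).
    \]
\end{enumerate}
If the \(N^{(i)}\) are binary and given by contractions \(T_i\), then
{\rm(3)} is equivalent to
\begin{equation}\label{eq:dual}
    \sum_a\tr(X_aM_a)\geqslant\sum_i\tr(B_iT_i)
\end{equation}
for all \(X_a,B_i\in\Her_n\) such that
\(X_a\geqslant\sum_i\varepsilon_iB_i\) for all \(a\) and all
\(\varepsilon\in\{\pm1\}^g\).
\end{proposition}

\begin{proof}
The vertices of \(K\) are indexed by tuples of outcomes, and the coordinates
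of \(\sum_vG_v\otimes v\) are the marginals of \((G_v)\). So (1) and (2) are
the same condition.

The marginals of arbitrary families of positive semidefinite matrices form a
convex cone. It is closed, since the marginals bound the trace of each member
of the family. The functional
\(\sum_a\tr(X_aM_a)-\sum_{i,b}\tr(Y_b^{(i)}N_b^{(i)})\) is nonnegative on
this cone exactly when all \(X_a-\sum_iY^{(i)}_{b_i}\) are positive
semidefinite. Separation gives the equivalence of (2) and (3).

In the binary case, write \(Y^{(i)}_1=C_i+B_i\) and \(Y^{(i)}_2=C_i-B_i\),
and replace \(X_a\) by \(X_a-\sum_iC_i\). Since \(\sum_aM_a=I\), this turns
(3) into \eqref{eq:dual}.
\end{proof}

In particular, \(1/\theta(K)\) is the largest \(s\) with
\((s,\ldots,s)\in\Gamma(k_1,\ldots,k_m)\).

\section{Prisms over simplices}

We first consider \(\Delta_{k-1}\times\Delta_1\), that is, one measurement
with \(k\) outcomes and one binary measurement. The following inequality
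estimates a single term on the left of \eqref{eq:dual}. The lower bound is
affine in the projection \(P\), which will allow us to sum over the outcomes.

\begin{proposition}\label{prop:trace}
Let \(X,B\in\Her_n\) with \(X\geqslant\pm B\), let \(P\) be a projection, and
let \(\mu>0\). Then
\begin{equation}\label{eq:trace}
    \tr\bigl(X(I+\mu P)^2\bigr)\geqslant\|B\|_1+2\mu\tr(P|B|).
\end{equation}
If equality holds, then \(P\) commutes with \(|B|\), we have \(PBP=0\), and
the restriction of \(P\) to \(\ran B\) is determined by \(X\), \(B\) and
\(\mu\).

Moreover, every \(B\in\Her_n\) satisfies
\begin{equation}\label{eq:norm}
    \|(I+\mu P)B(I+\mu P)\|_1\geqslant\|B\|_1+2\mu\tr(P|B|).
\end{equation}
\end{proposition}

\begin{proof}
Choose a symmetry \(J\) with \(JB=BJ=|B|\), and put
\[
    M=(I+\mu P)^2=I+\nu P,\qquad\nu=\mu(2+\mu).
\]
We will construct a Hermitian \(\Omega\) anticommuting with \(J\) such that
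\[
    C=J+\mu(JP+PJ)+\Omega
\]
satisfies \(M\pm C\geqslant0\). Since \(B\) commutes with \(J\), we have
\(\tr(B\Omega)=0\), so \(\tr(BC)\) is the right side of \eqref{eq:trace}. The
inequality then follows from
\begin{equation}\label{eq:slack}
    2\tr(XM)-2\tr(BC)
    =\tr\bigl((X-B)(M+C)\bigr)+\tr\bigl((X+B)(M-C)\bigr).
\end{equation}

By the two-projections theorem \cite{halmos}, \(\mathbb C^n\) is an
orthogonal sum of subspaces of dimension one or two which reduce \(J\) and
\(P\), and on which this pair is irreducible. We define \(\Omega\) on each of
these blocks. They need not reduce \(B\) or \(X\).

On a block of dimension one, put \(\Omega=0\). If \(P=0\) there, then
\(M\pm C=1\pm J\geqslant0\). If \(P=1\), then \(M\pm C\geqslant\mu^2>0\).

On a block of dimension two we may write
\[
    J=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
    P=\begin{pmatrix}x&\sqrt{xy}\\\sqrt{xy}&y\end{pmatrix},\qquad
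    \Omega=\begin{pmatrix}0&w\\w&0\end{pmatrix},
\]
where \(x,y>0\), \(x+y=1\), and \(w\in\mathbb R\) is to be chosen. With
\(\kappa=\mu^2+4\mu\), we obtain
\[
    M+C=\begin{pmatrix}2+\kappa x&\nu\sqrt{xy}+w\\
        \nu\sqrt{xy}+w&\mu^2y\end{pmatrix},\qquad
    M-C=\begin{pmatrix}\mu^2x&\nu\sqrt{xy}-w\\
        \nu\sqrt{xy}-w&2+\kappa y\end{pmatrix}.
\]
Put \(h(z)=\sqrt{2/z+\kappa}\) for \(z>0\). The two matrices are positive
semidefinite exactly when
\begin{equation}\label{eq:blocks}
    |\nu\sqrt{xy}+w|\leqslant\mu\sqrt{xy}\,h(x),\qquad
    |\nu\sqrt{xy}-w|\leqslant\mu\sqrt{xy}\,h(y).
\end{equation}
The function \(h\) is strictly convex, because
\(h''(z)=(3+2\kappa z)/(z^4h(z)^3)\). Hence
\[
    h(x)+h(y)\geqslant2h(\tfrac12)=2(2+\mu)=\frac{2\nu}\mu,
\]
with equality only for \(x=\frac12\). It follows that
\[
    w=\nu\sqrt{xy}\;\frac{h(x)-h(y)}{h(x)+h(y)}
\]
satisfies \eqref{eq:blocks}, and that \(M\pm C\) are both positive definite on
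the block if \(x\neq\frac12\). This proves \eqref{eq:trace}.

Suppose that equality holds. By \eqref{eq:slack},
\begin{equation}\label{eq:complementary}
    (X-B)(M+C)=0=(X+B)(M-C).
\end{equation}
Let \(H_0\) be the sum of the one-dimensional blocks with \(P=0\), let
\(H_1\) be the sum of the two-dimensional blocks with \(x=\frac12\), and let
\(H_2\) be the sum of the other blocks. Both \(M+C\) and \(M-C\) are
invertible on \(H_2\), so \(X\) and \(B\) vanish on \(H_2\). On \(H_0\) we
have \(M=I\) and \(C=J\). On \(H_1\) we have \(C=(1+\mu)J\) and \(JPJ=I-P\).
Adding the equations in \eqref{eq:complementary} gives \(XM=BC\), and
therefore
\[
    X=|B|R,\qquad R=I-\frac\mu{1+\mu}P+\mu JPJ.
\]
Since \(X\) is Hermitian, \(|B|\) commutes with \(R\). On \(H_0\oplus H_1\),
which contains \(\ran B\), the projection \(P\) is the spectral projection of
\(R\) for the eigenvalue \(1/(1+\mu)\). Thus \(P\) commutes with \(|B|\), and
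on \(\ran B\) it is the spectral projection of \(|B|^{-1}X\) for this
eigenvalue. Since \(PJP=0\) on \(H_0\oplus H_1\), we also get
\(PBP=|B|PJP=0\).

Finally, put \(S=I+\mu P\). Applying \eqref{eq:trace} to
\(X=S^{-1}|SBS|S^{-1}\) gives \eqref{eq:norm}.
\end{proof}

For \(s\in[0,1]\), set
\[
    r=\frac{1-s}k,\qquad\tau_k(s)=(k-2)r+2\sqrt{r(r+s)}.
\]
Then \(1-s\leqslant\tau_k(s)\leqslant1\), and \(\tau_k(s)<1\) for \(s>0\). If
\(0<s<1\), we define \(\mu>0\) by \((1+\mu)^2=1+s/r\). For every projection
\(P\) we then have
\begin{equation}\label{eq:mu}
    rI+sP=r(I+\mu P)^2,\qquad r(k+2\mu)=\tau_k(s).
\end{equation}

\begin{theorem}\label{thm:prism}
For all \(k\geqslant2\) and \(n\geqslant2\),
\[
\begin{aligned}
    \Gamma_n(k,2)
    &=\bigl\{(s,t)\in[0,1]^2\mid t\leqslant\tau_k(s)\bigr\}\\
    &=\bigl\{(s,t)\in[0,1]^2\mid k(s+t-1)_+^2\leqslant4(1-s)(1-t)\bigr\}.
\end{aligned}
\]
In particular, \((s,s)\in\Gamma_n(k,2)\) if and only if
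\(0\leqslant s\leqslant\frac12\bigl(1+\frac1{1+\sqrt k}\bigr)\).
\end{theorem}

\begin{proof}
Suppose that \(t\leqslant\tau_k(s)\). If \(s=0\) or \(s=1\), one of the two
noisy measurements is scalar and there is nothing to prove. So let
\(0<s<1\), let \(E\) be a measurement with \(k\) outcomes, and let \(A\) be a
Hermitian contraction. Write each \(E_a\) as a convex combination
\[
    E_a=\sum_j\lambda_{aj}P_{aj}
\]
of projections, with all \(\lambda_{aj}>0\). If \(X_a\geqslant\pm B\) for all
\(a\), then \eqref{eq:trace} and \eqref{eq:mu} give
\begin{equation}\label{eq:chain}
\begin{aligned}
    \sum_a\tr\bigl(X_aE[s]_a\bigr)
    &=r\sum_{a,j}\lambda_{aj}\tr\bigl(X_a(I+\mu P_{aj})^2\bigr)\\
    &\geqslant r\sum_a\bigl(\|B\|_1+2\mu\tr(E_a|B|)\bigr)\\
    &=\tau_k(s)\|B\|_1\geqslant t\tr(BA).
\end{aligned}
\end{equation}
By Proposition~\ref{prop:duality}, \(E[s]\) and \(tA\) are compatible.

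For the converse, consider a projective measurement \(E\) and a symmetry
\(A\), at some level \(d\), such that
\begin{equation}\label{eq:offdiagonal}
    E_aAE_a=0\qquad(a=1,\ldots,k).
\end{equation}
An example with \(d=2\) is given, in terms of Pauli matrices, by
\(A=\sigma_x\), \(E_1=\frac12(I+\sigma_z)\), \(E_2=I-E_1\), and \(E_a=0\) for
\(a\geqslant3\). For \(0<\rho<1\), put
\begin{equation}\label{eq:witness}
    X_a=I+(\rho-1)E_a+(\rho^{-1}-1)AE_aA.
\end{equation}
The spaces \(\ran E_a\) and \(A\ran E_a\) are orthogonal, and their sum
reduces \(A\). If we identify them by means of \(A\), then on their sum
\[
    X_a\pm A=\begin{pmatrix}\rho I&\pm I\\\pm I&\rho^{-1}I\end{pmatrix}
    \geqslant0.
\]
On the complement we have \(X_a=I\). Thus \(X_a\geqslant\pm A\), and
\begin{equation}\label{eq:witnessvalue}
    \frac1d\sum_a\tr\bigl(X_aE[s]_a\bigr)=(k-2)r+\rho(r+s)+\frac r\rho.
\end{equation}
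The infimum over \(\rho\) is \(\tau_k(s)\). If \(E[s]\) and \(tA\) are
compatible, then \eqref{eq:dual} with \(B=A\) forces
\(t\leqslant\tau_k(s)\). Since \(\Gamma_n\subseteq\Gamma_2\), this proves the
first description.

Put \(\delta=s+t-1=t-kr\). Then \(t\leqslant\tau_k(s)\) means
\(\delta+2r\leqslant2\sqrt{r(r+s)}\). This always holds for
\(\delta\leqslant0\). For \(\delta>0\) it is equivalent to
\(\delta^2\leqslant4r(s-\delta)=4r(1-t)\), which is the second description.
For \(t=s\), the condition reads \(\sqrt k\,(2s-1)\leqslant2(1-s)\).
\end{proof}

Fix \(0<s<1\). We call a pair \((E,A)\) \emph{maximally incompatible} if
\(E[s]\) and \(tA\) are incompatible for every \(t\in(\tau_k(s),1]\). The
equality case of Proposition~\ref{prop:trace} identifies these pairs, and
shows that the notion does not depend on \(s\).

\begin{theorem}\label{thm:extremal}
A pair \((E,A)\) is maximally incompatible if and only if it has a nonzero
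direct summand on which \(E\) is projective, \(A\) is a symmetry, and
\eqref{eq:offdiagonal} holds.
\end{theorem}

\begin{proof}
Such a summand is maximally incompatible by the preceding proof, and
compatibility passes to direct summands.

Conversely, let \((E,A)\) be maximally incompatible. For each
\(t\in(\tau_k(s),1]\) there are \(X_a\geqslant\pm B\) with
\[
    \sum_a\tr\bigl(X_aE[s]_a\bigr)<t\tr(BA).
\]
The \(X_a\) are positive semidefinite, so \(B\neq0\), and we may assume
\(\|B\|_1=1\). Then \(r\tr X_a\leqslant1\). Letting \(t\) decrease to
\(\tau_k(s)\) and passing to a convergent subsequence, we obtain
\(X_a\geqslant\pm B\) with \(\|B\|_1=1\) for which equality holds throughout
\eqref{eq:chain}, with \(t=\tau_k(s)\).

Let \(L=\ran B\). By Proposition~\ref{prop:trace}, every \(P_{aj}\) commutes
with \(|B|\) and satisfies \(P_{aj}BP_{aj}=0\), and its restriction to \(L\)
is independent of \(j\). Hence \(L\) reduces \(E\), and \(E\) is projective
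on \(L\). The equality \(\tr(BA)=\|B\|_1\) forces \(A=I\) on the positive
spectral subspace of \(B\), and \(A=-I\) on the negative one. So \(L\)
reduces \(A\), and on \(L\) the matrix \(A=|B|^{-1}B\) is a symmetry. There
we have \(E_aAE_a=|B|^{-1}E_aBE_a=0\).
\end{proof}

A tuple of matrices is \emph{irreducible} if only scalars commute with it.
The irreducible maximally incompatible pairs are projective, and hence are
Arveson boundary points of \(\mathcal W^{\max}(\Delta_{k-1}\times\Delta_1)\)
\cite[Theorem~4.5]{netzer}. Their sizes are governed by sums of projections.
The bound for four projections used below is classical; see \cite{krs}.

\begin{corollary}\label{cor:sizes}
The irreducible maximally incompatible pairs have size \(2\) if
\(k\leqslant3\). If \(k=4\), their sizes are exactly \(2\) and \(4\). If
\(k\geqslant5\), they exist in size \(4m\) for every \(m\geqslant1\).
\end{corollary}

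\begin{proof}
Let \(R_1,\ldots,R_k\) be projections on \(\mathbb C^d\) with sum \(2I\).
Then
\[
    V\colon\mathbb C^d\to H=\bigoplus_a\ran R_a,\qquad
    Vv=\tfrac1{\sqrt2}(R_1v,\ldots,R_kv),
\]
is an isometry, and \(\dim H=2d\). The coordinate projections \(E_a\) and the
symmetry \(A=2VV^*-I\) satisfy \eqref{eq:offdiagonal}.

Every projective pair satisfying \eqref{eq:offdiagonal} arises in this way.
Indeed, \(F=\frac12(I+A)\) satisfies \(E_aFE_a=\frac12E_a\). So the matrices
\(R_a=2FE_aF\) are projections on \(\ran F\) with sum \(2I\), and
\(\sqrt2FE_a\) maps \(\ran E_a\) unitarily onto \(\ran R_a\).

The map \(T\mapsto V^*TV\) sends the commutant of \((E,A)\) to that of
\((R_a)\). It is injective, since the spaces \(E_a\ran V\) span \(H\). It is
surjective, since any \(T'\) commuting with all \(R_a\) is the image of
\(\bigoplus_aT'|_{\ran R_a}\). It thus remains to find the dimensions \(d\)
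of irreducible tuples \((R_a)\). The value \(d=1\) occurs for every \(k\).

For \(k\leqslant3\), adding a zero projection if necessary, the three
projections \(I-R_a\) have sum \(I\). They commute, so \(d=1\). For \(k=4\),
put
\[
    T=R_1+R_2-I=I-R_3-R_4,\qquad D=R_1-R_2,\qquad D'=R_3-R_4.
\]
Both \(D\) and \(D'\) anticommute with \(T\) and have square \(I-T^2\).
Therefore \(T^2\) and \(DD'+D'D\) are central, and hence scalar. The algebra
generated by the \(R_a\) is then spanned by the eight monomials
\(T^iD^jD'^{\,l}\) with \(i,j,l\in\{0,1\}\). This gives \(d^2\leqslant8\), so
\(d\leqslant2\). The value \(d=2\) is attained by \((P,I-P,Q,I-Q)\), for
noncommuting projections \(P,Q\) on \(\mathbb C^2\).

For \(k\geqslant5\) we use the three projections from the proof of
\cite[Theorem~3.1]{netzer}. On \(\bigoplus_{j=1}^m\mathbb C^2\), let \(P\)
project onto the span of the first basis vectors \(e_1,\ldots,e_m\) of the
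summands. Let \(Q\) be a direct sum of rank-one projections for which the
numbers \(\langle Qe_j,e_j\rangle\) are distinct and lie in \((0,1)\), and
let \(R\) project onto the line through \(e_1+\cdots+e_m\). Then
\[
    R,\quad P-R,\quad I-P,\quad Q,\quad I-Q
\]
are projections with sum \(2I\). A matrix commuting with them commutes with
\(PQP\), and so has each \(e_j\) as an eigenvector. Commuting with \(R\)
makes the eigenvalues equal. As the vectors \(e_j\) and \(Qe_j\) span the
space, the matrix is scalar. After appending zero projections, we have an
irreducible \(k\)-tuple with \(d=2m\).
\end{proof}

\section{Larger products}

We now enlarge the second factor of the prism, first to a cube and then to a
simplex. For the cube we need the dual form of the theorem on binary
measurements from \cite{bluhmnechita,pss}.

\begin{proposition}\label{prop:cube}
Let \(X,B_1,\ldots,B_g\in\Her_n\) satisfy
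\(X\geqslant\sum_i\varepsilon_iB_i\) for all \(\varepsilon\in\{\pm1\}^g\).
Then \(\tr X\geqslant\sum_iu_i\|B_i\|_1\) for every unit vector
\(u\in\mathbb R^g\).
\end{proposition}

\begin{proof}
Choose symmetries \(J_i\) with \(B_iJ_i=|B_i|\), and put
\(G_\varepsilon=(I+\sum_i\varepsilon_iu_iJ_i)^2\). The average of
\(G_\varepsilon\) over all signs is \(2I\), and that of
\(\varepsilon_iG_\varepsilon\) is \(2u_iJ_i\). Now average the inequalities
\(\tr((X-\sum_i\varepsilon_iB_i)G_\varepsilon)\geqslant0\).
\end{proof}

The hypothesis of this proposition is invariant under congruences. We can
therefore combine it with \eqref{eq:norm}, separately for each outcome.

\begin{theorem}\label{thm:cube}
Let \(k\geqslant2\), \(g\geqslant1\) and \(n\geqslant2^{\lceil g/2\rceil}\).
The compatibility region for one measurement with \(k\) outcomes and \(g\)
binary measurements is
\[
    \Gamma_n(k,2,\ldots,2)
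    =\Bigl\{(s,t_1,\ldots,t_g)\in[0,1]^{g+1}\;\Big|\;
    \sqrt{t_1^2+\cdots+t_g^2}\leqslant\tau_k(s)\Bigr\}.
\]
\end{theorem}

\begin{proof}
Write \((t_1,\ldots,t_g)=tu\), where \(t\geqslant0\) and \(u\) is a unit
vector with nonnegative entries.

Suppose that \(t\leqslant\tau_k(s)\). As before, we may assume \(0<s<1\). Let
\(E\) be a measurement, let \(A_1,\ldots,A_g\) be Hermitian contractions, and
let \(X_a\geqslant\sum_i\varepsilon_iB_i\) for all \(a\) and \(\varepsilon\).
For a projection \(P\), put \(S=I+\mu P\). Proposition~\ref{prop:cube},
applied to \(SX_aS\) and the matrices \(SB_iS\), together with
\eqref{eq:norm}, gives
\[
    \tr\bigl(X_a(rI+sP)\bigr)
    \geqslant r\sum_iu_i\|SB_iS\|_1
    \geqslant r\sum_iu_i\bigl(\|B_i\|_1+2\mu\tr(P|B_i|)\bigr).
\]
The two outer expressions are affine in \(P\), so the inequality between them
remains true for \(E_a\) in place of \(P\). Summing over \(a\) and using
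\eqref{eq:mu}, we get
\[
    \sum_a\tr\bigl(X_aE[s]_a\bigr)
    \geqslant\tau_k(s)\sum_iu_i\|B_i\|_1
    \geqslant\sum_it_i\tr(B_iA_i).
\]
Hence \(E[s],t_1A_1,\ldots,t_gA_g\) are compatible.

For the converse, choose pairwise anticommuting symmetries
\(A_0,A_1,\ldots,A_g\) of size \(d=2^{\lceil g/2\rceil}\). Put
\(E_1=\frac12(I+A_0)\), \(E_2=I-E_1\), and \(E_a=0\) for \(a\geqslant3\). For
every choice of signs, \(A=\sum_{i=1}^g\varepsilon_iu_iA_i\) is a symmetry
with \(AE_1A=E_2\). It satisfies \eqref{eq:offdiagonal}, and the matrices
\(X_a\) in \eqref{eq:witness} do not depend on \(\varepsilon\). We may thus
use them in \eqref{eq:dual}, with \(B_i=u_iA_i\) and \(T_i=t_iA_i\). The
right side equals \(td\), so \eqref{eq:witnessvalue} shows that compatibility
forces \(t\leqslant\tau_k(s)\).
\end{proof}

\begin{corollary}\label{cor:constant}
For all \(k\geqslant2\) and \(g\geqslant1\),
\[
    \theta\bigl(\Delta_{k-1}\times[-1,1]^g\bigr)
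    =1+\sqrt g-\frac{2\sqrt g}{1+\sqrt g+\sqrt{1+(k-2)\sqrt g+g}}.
\]
\end{corollary}

\begin{proof}
The number \(s=1/\theta\) satisfies \(\sqrt g\,s=\tau_k(s)\). Put
\(x=1+\sqrt g-\theta\). Since \(1-s\leqslant\tau_k(s)\leqslant1\), we have
\(0\leqslant x\leqslant1\). By the computation at the end of the proof of
Theorem~\ref{thm:prism}, the equation for \(s\) becomes
\[
    kx^2=4(\sqrt g-x)(1-x).
\]
On \([0,1]\) the left side increases and the right side decreases. The unique
solution there is the fraction in the statement.
\end{proof}

For \(k=2\) this is the constant \(\sqrt{g+1}\) of the cube \cite{pss}. For
the triangular prism it is \(2(\sqrt3-1)\).

If both measurements have more than two outcomes, a single outcome no longer
reduces to \(2\times2\) blocks. The next proposition replaces
Proposition~\ref{prop:trace} to leading order. It provides a rotation which
limits the disturbance of \(F\) caused by a weak measurement of \(E\). We
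write \(F_b^\perp=I-F_b\).

\begin{proposition}\label{prop:rotation}
Let \(E\) and \(F\) be projective measurements at the same level. Put
\[
    \Phi_a=\Bigl(\frac12\sum_bF_bE_aF_b\Bigr)^{1/2},\qquad
    K_a=\Phi_aE_a-E_a\Phi_a,\qquad V_a=E_a+K_a.
\]
Then \(K_a^*=-K_a\), \(\|K_a\|\leqslant\sqrt2\), and for every \(b\),
\[
    \sum_aF_b^\perp V_aF_bV_a^*F_b^\perp\leqslant\tfrac12I.
\]
\end{proposition}

\begin{proof}
The first two assertions follow from \(0\leqslant\Phi_a\leqslant I/\sqrt2\).
Fix \(a\) and \(b\), and put \(Z=(\frac12E_aF_bE_a)^{1/2}\). The matrix
\(\Phi_a\) commutes with \(F_b\), and
\[
    E_a\Phi_aF_b=E_aF_b\bigl(\tfrac12F_bE_aF_b\bigr)^{1/2}=ZE_aF_b.
\]
Hence \(F_b^\perp V_aF_b=L_aR_a\), where
\[
    L_a=\begin{pmatrix}\frac1{\sqrt2}F_b^\perp E_a&\Phi_a\end{pmatrix},
    \qquad
    R_a=\begin{pmatrix}\sqrt2\,(I-Z)E_aF_b\\F_b^\perp E_aF_b\end{pmatrix}.
\]
We have \(R_a^*R_a=\varphi(F_bE_aF_b)\), with
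\[
    \varphi(x)=2x\bigl(1-\sqrt{x/2}\bigr)^2+x(1-x)=x\bigl(3-2\sqrt{2x}\bigr).
\]
For \(z=\sqrt{2x}\) one finds \(1-2\varphi(x)=(1-z)^2(1+2z)\geqslant0\). Thus
\(\|R_a\|^2\leqslant\frac12\), and
\[
    \sum_aL_aR_aR_a^*L_a^*
    \leqslant\frac12\sum_a\Bigl(\frac12F_b^\perp E_aF_b^\perp+\Phi_a^2\Bigr)
    =\frac14(F_b^\perp+I)\leqslant\frac12I.\qedhere
\]
\end{proof}

The outer bound in the next theorem comes from two unbiased qubit
measurements with zero outcomes appended. Such examples were already
considered in \cite{dfk}.

\begin{theorem}\label{thm:simplices}
Let \(p,q\geqslant2\).
\begin{enumerate}
    \item For \(n\geqslant2\), every \((s,t)\in\Gamma_n(p,q)\) satisfies
    \[
        pq\,(s+t-1)_+^2\leqslant8(1-s)(1-t).
    \]
    \item There is a constant \(c=c(p,q)\) such that \(\Gamma(p,q)\) contains
    all \((s,t)\in[0,1]^2\) with
    \[
        1-t\geqslant\frac{pq}8s^2+cs^3.
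    \]
\end{enumerate}
Consequently, the largest \(t\) with \((s,t)\in\Gamma_n(p,q)\) is
\(1-\frac{pq}8s^2+O(s^3)\) as \(s\to0\), uniformly in \(n\geqslant2\).
\end{theorem}

\begin{proof}
Put \(r=(1-s)/p\), \(r'=(1-t)/q\) and \(\delta=s+t-1\).

For (1), take the qubit pair \((E,A)\) following \eqref{eq:offdiagonal}, with
\(k=p\). Let \(F_1=\frac12(I+A)\), \(F_2=I-F_1\), and \(F_b=0\) for
\(b\geqslant3\). Define \(X_a\) by \eqref{eq:witness}, and put \(Y_1=A\),
\(Y_2=-A\), and \(Y_b=\rho I\) for \(b\geqslant3\). Then
\(X_a\geqslant Y_b\) for all \(a,b\). If \(E[s]\) and \(F[t]\) are
compatible, Proposition~\ref{prop:duality} and \eqref{eq:witnessvalue} give
\[
    (p-2)r+\rho(r+s)+\frac r\rho\geqslant t+(q-2)r'\rho.
\]
This rearranges to
\[
    \delta\leqslant r\,\frac{1-\rho}\rho+2r'\,\frac\rho{1-\rho}.
\]
The infimum over \(0<\rho<1\) is \(\sqrt{8rr'}\), which proves (1).

For (2) we may assume \(0<s\leqslant\frac12\), by taking \(c\geqslant8\).
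Define \(\mu\) as in \eqref{eq:mu}, with \(k=p\), and put
\[
    \eta=r\Bigl(\frac\mu{\sqrt2}+3\sqrt p\,\mu^2\Bigr)^2.
\]
Since \(\mu\leqslant s/(2r)\), we have \(q\eta\leqslant\frac{pq}8s^2+cs^3\)
for a suitable \(c=c(p,q)\). So it suffices to show that \(r'\geqslant\eta\)
implies \((s,t)\in\Gamma(p,q)\).

Let \(M\) and \(N\) be measurements with \(p\) and \(q\) outcomes, and let
\(X_a\geqslant Y_b\) for all \(a,b\). By semidefinite duality, the maximum of
\(\sum_b\tr(Y_bN'_b)\) over all measurements \(N'\) equals the minimum of
\(\tr\Lambda\) over all \(\Lambda\) with \(\Lambda\geqslant Y_b\) for every
\(b\). Both are attained, since both programs are strictly feasible. Choose
optimal \(N'\) and \(\Lambda\), and put \(Q_b=\Lambda-Y_b\geqslant0\). Then
\(\tr(Q_bN'_b)=0\) for all \(b\), and
\begin{equation}\label{eq:upper}
    \sum_b\tr\bigl(Y_bN[t]_b\bigr)\leqslant\tr\Lambda-r'\sum_b\tr Q_b.
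\end{equation}

Apply Naimark's theorem first to \(M\) and then to \(N'\), each time
extending the other measurement by a scalar projective one on the new
summand. This gives an isometry \(W\) and projective measurements \(E,F\)
with \(M_a=W^*E_aW\) and \(N'_b=W^*F_bW\). Since \(\tr(WQ_bW^*F_b)=0\), the
matrix \(WQ_bW^*\) is supported on \(\ran F_b^\perp\).

With \(K_a\) and \(V_a\) from Proposition~\ref{prop:rotation}, set
\[
    S_a=(I+\mu E_a)e^{\mu K_a},\qquad G_{ab}=rW^*S_aF_bS_a^*W.
\]
As \(e^{\mu K_a}\) is unitary, we have \(\sum_bG_{ab}=M[s]_a\) and
\[
    \|S_a-I-\mu V_a\|
    \leqslant\tfrac12\mu^2\|K_a\|^2+\mu^2\|K_a\|\leqslant3\mu^2.
\]
By Proposition~\ref{prop:rotation}, the block row
\((F_b^\perp S_aF_b)_{a=1}^p\) therefore has norm at most
\(\mu/\sqrt2+3\sqrt p\,\mu^2\). It follows that
\(\sum_a\tr(Q_bG_{ab})\leqslant\eta\tr Q_b\), and hence
\[
    \sum_a\tr\bigl(X_aM[s]_a\bigr)
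    \geqslant\sum_{a,b}\tr(Y_bG_{ab})
    =\tr\Lambda-\sum_{a,b}\tr(Q_bG_{ab})
    \geqslant\tr\Lambda-\eta\sum_b\tr Q_b.
\]
For \(r'\geqslant\eta\), comparison with \eqref{eq:upper} and
Proposition~\ref{prop:duality} show that \(M[s]\) and \(N[t]\) are
compatible. This proves (2).

Finally, let \(t\) be maximal with \((s,t)\in\Gamma_n(p,q)\). By (2),
\(1-t\leqslant\frac{pq}8s^2+cs^3\). Thus \(\delta=s+O(s^2)\), and (1) gives
\(1-t\geqslant\frac{pq}8s^2-O(s^3)\).
\end{proof}

\section{Open problems}

We expect that qubits give the worst case for two measurements with any
numbers of outcomes. In other words, we conjecture that for all
\(p,q,n\geqslant2\),
\begin{equation}\label{eq:conjecture}
    \Gamma_n(p,q)
    =\bigl\{(s,t)\in[0,1]^2\mid pq\,(s+t-1)_+^2\leqslant8(1-s)(1-t)\bigr\}.
\end{equation}
Theorem~\ref{thm:prism} proves this when \(\min\{p,q\}=2\). For other values,
Theorem~\ref{thm:simplices} proves one inclusion, and agreement to leading
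order at both ends of the boundary curve. The conjecture would give
\[
    \theta(\Delta_{p-1}\times\Delta_{q-1})
    =\frac{2\sqrt{pq}+2\sqrt2}{\sqrt{pq}+2\sqrt2}.
\]

A second problem concerns small levels. The examples in
Theorem~\ref{thm:cube} have size \(2^{\lceil g/2\rceil}\). Below that level
the theorem gives an inner bound for \(\Gamma_n(k,2,\ldots,2)\), and we do
not know the exact region.

\end{document}
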